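\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\trop}{\mathrm{trop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Exchange relations for higher dimensional clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oppermann and Thomas showed that the triangulations of a $2d$-dimensional cyclic polytope behave in many ways like the clusters of a cluster algebra of type $A$. It has remained open whether they carry cluster variables and exchange relations.

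We attach a variable to each $d$-simplex, subject to linear exchange relations whose coefficients are Pl\"ucker coordinates. We prove a Laurent phenomenon for these variables, with denominators given by the extensions in the higher cluster category. For $d=1$ the relations specialize to Ptolemy's.

Our main result is that for $d\geq 2$ linearity is forced. Suppose that each exchange relation involves only faces of the corresponding bistellar flip, in a pattern depending only on the cyclic order of the vertices. Then all the relations become linear after a change of coordinate in each variable. On $2d+3$ vertices, and for scalar variables, they become the relations above. In particular, there is no higher Ptolemy relation.

Finally we drop the locality assumption. We show that for $d\geq2$ the products of exchanged variables cannot all be polynomials in the remaining ones, and that for odd $d\geq 3$ the tropical cluster variables of Oppermann and Thomas do not lift to Laurent polynomials.
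\end{abstract}

\maketitle

\section{Introduction}

The cluster algebra of type $A$ \cite{FZ} can be built from one formula. Attach a variable to each side and each diagonal of a convex polygon, and impose the Ptolemy relation
\[ x_{13}x_{24}=x_{12}x_{34}+x_{14}x_{23} \]
on every quadrilateral. These relations are consistent: the variables of any one triangulation can be chosen freely, and they determine all the others. The others are Laurent polynomials in them, with denominators recording crossings.

Oppermann and Thomas \cite{OT} found that much of the surrounding structure survives when the polygon is replaced by the cyclic polytope $C(m,2d)$. Its internal $d$-simplices index the indecomposable objects $O_A$ of a $(d+2)$-angulated cluster category $\mathscr O$. Triangulations correspond to cluster tilting objects, and bistellar flips to mutations. They raised the question of whether the $d$-simplices also index the cluster variables of some analogue of a cluster algebra, and gave a tropical exchange relation as evidence. The tropical theory has since been developed in \cite{J,OT2}, and the quiver combinatorics in \cite{W}. No algebra has been found. As recorded in \cite{W}, the obvious lift of the tropical relation does not work, and it has been unclear whether any definition is possible.

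In this paper we answer the question for local exchange relations which respect the cyclic order. Such relations exist, and have a form of the Laurent phenomenon, but for $d\geq2$ they are necessarily linear. The nonlinearity of the Ptolemy relation is thus special to dimension two.

\subsection{A linear cluster structure}
Let $p\in\bigwedge^{d+1}\CC^m$ be the Pl\"ucker vector of a point of the Grassmannian. The coordinates $y_C$ of a second vector $y\in\bigwedge^{d+1}\CC^m$ are indexed by the $d$-simplices $C$ of $C(m,2d)$. The equation
\[ p\wedge y=0 \]
consists of one linear relation for each set of $2d+2$ vertices, that is, for each pair of simplices which can be exchanged by a flip. For $d=1$ we may take $y=p$, and we then obtain the Ptolemy relations.

\begin{theorem}[see Theorem~\ref{thm.laurent}]\label{intro.laurent}
For general $p$, the variables $y_C$ of any triangulation $T$ are coordinates on the space of solutions of $p\wedge y=0$. Every $y_B$ is a linear combination of them. The coefficients are ratios of polynomials in the Pl\"ucker coordinates, and their least common denominator is
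\[ \prod_{A\in T \text{ internal}} p_A^{\,\dim\Hom_{\mathscr O}(O_A,O_B[d])} \]
when $B$ is internal.
\end{theorem}

The linear algebra of $p\wedge y=0$ is in the spirit of Kalai's work on exterior shifting; for $d=1$ it is his hyperconnectivity in rank two \cite{K}. For $m=2d+3$ the same Grassmannian parameterizes the linear solutions of the $(2d+3)$-gon equation found by Dimakis and Korepanov \cite{DK}, whose variables sit on faces of codimension one.

\subsection{Rigidity}
By an \emph{exchange system} we mean a family of variables $x_C$, one for each $d$-simplex, with two properties. The variables of each triangulation are independent, and when a flip replaces $A$ by $B$, the variable $x_B$ is a function of the other $x_C$ with $C\subset A\cup B$. The functions may be arbitrary analytic functions, they may change from flip to flip, and the variables may be vectors or matrices. We call the system \emph{symmetric} if whether $x_C$ occurs in a relation depends only on the cyclic order of the vertices. (See Definitions~\ref{def.system} and~\ref{def.symmetric}.) The Ptolemy relation has this property, as do the terms of the exchange $(d+2)$-angles in $\mathscr O$.

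\begin{theorem}[see Theorem~\ref{thm.rigid}]\label{intro.rigid}
Let $d\geq2$ and $m\geq 2d+3$. Every symmetric exchange system on $C(m,2d)$ becomes linear after a local change of coordinate in each variable separately. If the variables are scalars, then on any $2d+3$ vertices it is equivalent to the system $p\wedge y=0$ for a constant $p$.
\end{theorem}

Thus the relations of Theorem~\ref{intro.laurent} are the only symmetric scalar solutions on $2d+3$ vertices, the analogue of the pentagon. The theorem also excludes the usual shapes of a cluster exchange relation.

\begin{theorem}[see Corollaries~\ref{cor.monomial} and~\ref{cor.formula}]
Let $d\geq 2$ and $m\geq 2d+3$, and consider a symmetric exchange system with scalar variables.
\begin{enumerate}
\item If its relations have the form $x_Ax_B=Q$ or $x_B/x_A=Q$, then each $Q$ is a monomial in the mutable variables.
\item Its relations are not all given by one and the same polynomial.
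\end{enumerate}
\end{theorem}

The proof has two steps. A combinatorial argument shows that every relation involves all the faces of its flip. We then deform a solution along the stars of two $(d-1)$-simplices. For $d\geq2$ these stars can be disjoint, so that the deformations commute, and this separates the variables. The mechanism is that of Eckmann and Hilton \cite{EH}; a similar commutativity appears for the polygroupoids of \cite{GKK}. The idea of differentiating a consistency condition and studying the rank of the result is used in \cite{ABS} for equations of octahedron type.

\subsection{Non-local exchange relations}
One might instead allow an exchange relation to involve the whole triangulation. We give two obstructions which assume neither locality nor symmetry.

\begin{theorem}[see Theorems~\ref{thm.polynomial} and~\ref{thm.nolift}]
Let $m\geq 2d+3$.
\begin{enumerate}
\item For $d\geq 2$, there is no assignment of cluster variables for which every product $x_Ax_B$ of exchanged variables is a polynomial in the remaining variables of the cluster.
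\item For odd $d\geq3$, the tropical cluster variables of \cite{OT} are not the tropicalizations of Laurent polynomials in an initial cluster.
\end{enumerate}
\end{theorem}

These results do not cover every conceivable rule. We do not classify non-local rules with denominators, or local rules which are not symmetric. In fact, if the frozen variables are omitted, then $C(9,6)$ carries a nonlinear subtraction-free rule, which generalizes the five-periodic recurrence of the pentagon.

\subsection{Outline}
Section~\ref{sec.cyclic} recalls what we need about cyclic polytopes. In Section~\ref{sec.grass} we construct the linear relations, and in Section~\ref{sec.rigid} we prove the rigidity theorem. Section~\ref{sec.nonlocal} treats non-local relations, and Section~\ref{sec.nine} the example on nine vertices. Sections~\ref{sec.grass} to~\ref{sec.nonlocal} each open with their statements, and the proofs follow in subsections.

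\section{Cyclic polytopes}\label{sec.cyclic}

Throughout, $r=d+1$ and $m\geq 2r$. We label the vertices of $C(m,2d)$ by $[m]=\{1,\dots,m\}$, in their order on the moment curve, and regard $[m]$ as cyclically ordered. A \emph{simplex} is an $r$-subset of $[m]$. It is \emph{frozen} if it contains two cyclically consecutive vertices, and \emph{internal} otherwise. Two increasing $r$-tuples \emph{cross} if their entries strictly alternate. Each $2r$-subset of $[m]$ is the union of a unique crossing pair of simplices.

We record a triangulation by the set $T$ of its $d$-dimensional faces, and write $T^\circ$ for the set of internal ones.

\begin{theorem}[{\cite[Theorems 2.3, 2.4, 4.1, Propositions 4.5, 4.6]{OT}, \cite{R}}]\label{thm.recall}
\leavevmode
\begin{enumerate}
\item Every triangulation contains all frozen simplices. The sets $T^\circ$ are exactly the sets of $\binom{m-r-1}{r-1}$ pairwise non-crossing internal simplices. Hence $|T|=\binom mr-\binom{m-r}{r}$.
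\item A bistellar flip replaces a simplex $A$ by a simplex $B$ which crosses it, and both triangulations contain all the other $r$-subsets of $A\cup B$. Every crossing pair is exchanged by some flip.
\item Any two triangulations are connected by flips.
\end{enumerate}
\end{theorem}

Every internal simplex crosses some simplex, and so belongs to some triangulation. By (1), the internal simplices containing the vertex $1$ define a triangulation, which we call the \emph{fan}.

Let $U\subset[m]$ with $|U|\geq 2r$. A triangulation of the convex hull of $U$ extends to $C(m,2d)$ by placing the remaining vertices one at a time \cite[Section 4.3]{DRS}. Since cyclic polytopes are simplicial, the added simplices do not depend on the triangulation with which we start.

The case $|U|=2r+1$ plays the role of the pentagon. Identify $U$ with $\ZZ/(2r+1)$. The simplices which are internal in the convex hull of $U$ are
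\begin{equation}\label{eq.cycle}
A_i=\{2i+3,\,2i+5,\,\dots,\,2i+2r+1\},\qquad i\in\ZZ/(2r+1),
\end{equation}
and $A_i$ crosses only $A_{i+r}$ and $A_{i-r}$. The triangulations are given by the sets $\{A_i,\dots,A_{i+r-1}\}$, and they form a cycle of flips $A_i\mapsto A_{i+r}$; see \cite[Section 8.1]{OT}. Each of them contains all but $r+1$ of the $r$-subsets of $U$.

\section{Grassmannian exchange relations}\label{sec.grass}

Let $G$ be the Grassmannian of $r$-dimensional subspaces $P\subset\CC^m$. We write $p=\sum_Cp_Ce_C$ for a generator of $\bigwedge^rP$, and set
\[ E_P=\{y\in\textstyle\bigwedge^r\CC^m \mid p\wedge y=0\}. \]
The coordinate functions $y_C$ on $E_P$ satisfy, for each $2r$-subset $S\subset[m]$, the relation
\begin{equation}\label{eq.grass}
\sum_{C\subset S,\ |C|=r}\sgn(S\setminus C,C)\,p_{S\setminus C}\,y_C=0,
\end{equation}
where $e_{S\setminus C}\wedge e_C=\sgn(S\setminus C,C)e_S$. If $S$ is the union of the crossing pair $A,B$ and $p_A\neq 0$, then \eqref{eq.grass} expresses $y_B$ in terms of the other variables.

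\begin{theorem}\label{thm.laurent}
Let $T$ be a triangulation of $C(m,2d)$.
\begin{enumerate}
\item The functions $y_C$ with $C\in T$ form a basis of $E_P^*$ if and only if $p_A\neq0$ for all $A\in T^\circ$.
\item For every simplex $B$ there are homogeneous polynomials $f_C$ in the Pl\"ucker coordinates such that
\[ \Big(\prod_{A\in T^\circ,\ A\text{ crosses }B}p_A\Big)\,y_B=\sum_{C\in T}f_C(p)\,y_C. \]
None of the factors $p_A$ on the left divides all of the $f_C$.
\end{enumerate}
\end{theorem}

By \cite[Proposition 6.1]{OT}, the space $\Hom_{\mathscr O}(O_A,O_B[d])$ is one-dimensional if $A$ crosses $B$, and zero otherwise. So this is Theorem~\ref{intro.laurent}.

\begin{example}
Let $d=1$. Then $p\wedge p=0$, so $p\in E_P$. For $y=p$, the relation \eqref{eq.grass} is twice the Ptolemy relation, and the product in (2) is the usual denominator of a cluster variable of type $A$.
\end{example}

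\subsection{Proof of Theorem~\ref{thm.laurent}}
We use the following standard facts. The homogeneous coordinate ring of $G$ is a unique factorization domain, its part of degree $n$ is $H^0(G,\mathcal O(n))$, and the Pl\"ucker coordinates are pairwise non-associate primes. In particular, the points at which $p_A$ is the only vanishing Pl\"ucker coordinate are dense in the divisor $p_A=0$.

\begin{lemma}\label{lem.kernel}
Let $A$ be internal, and suppose that $p_A$ is the only Pl\"ucker coordinate of $P$ which vanishes. Then there is $\xi\in E_P$ such that $y_B(\xi)\neq0$ if and only if $B$ crosses $A$.
\end{lemma}

\begin{proof}
There is a non-zero $\alpha\in P$ whose coordinates in $A$ vanish. Its other coordinates are non-zero, since otherwise a second Pl\"ucker coordinate would vanish. The complement of $A$ consists of $r$ non-empty cyclic intervals. Decompose $\alpha=\alpha_1+\dots+\alpha_r$ accordingly, and set
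\[ \xi=\alpha_1\wedge\alpha_2\wedge\dots\wedge\alpha_r=\alpha\wedge\alpha_2\wedge\dots\wedge\alpha_r. \]
The second expression shows that $p\wedge\xi=0$. The first shows that $y_B(\xi)\neq 0$ exactly when $B$ has one vertex in each interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.laurent}]
The space $E_P$ is the kernel of $\bigwedge^r\CC^m\to\bigwedge^r(\CC^m/P)$. These spaces therefore form a vector bundle $\mathcal E$ on $G$ of rank $\binom mr-\binom{m-r}r=|T|$. If $\mathcal Q$ is the universal quotient bundle, then
\[ \det\mathcal E^*=\det\textstyle\bigwedge^r\mathcal Q=\mathcal O(n),\qquad n=\binom{m-r-1}{r-1}=|T^\circ|. \]
So the determinant $\Delta$ of the map $M=(y_C)_{C\in T}\colon E_P\to\CC^T$ is a polynomial of degree $|T^\circ|$ in the Pl\"ucker coordinates.

If no Pl\"ucker coordinate vanishes, then by \eqref{eq.grass} and Theorem~\ref{thm.recall} the $y_C$ with $C\in T$ span $E_P^*$. Hence $\Delta\neq0$. For $A\in T^\circ$, the vector $\xi$ of Lemma~\ref{lem.kernel} lies in the kernel of $M$, so $p_A$ divides $\Delta$. Comparing degrees, we find that $\Delta$ is a non-zero constant times $\prod_{A\in T^\circ}p_A$. This proves (1).

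By Cramer's rule, $\Delta y_B=\sum_{C\in T}h_Cy_C$, where the $h_C$ are polynomials of degree $|T^\circ|$. In a local trivialization of $\mathcal E$, they are the entries of the row vector $y_B\adj(M)$. Let $A\in T^\circ$, and consider a general point of the divisor $p_A=0$. There $\Delta$ vanishes to order exactly one, so the kernel of $M$ is one-dimensional. It is spanned by $\xi$, and it is the image of $\adj(M)$. Hence $p_A$ divides all the $h_C$ if and only if $y_B(\xi)=0$, that is, if and only if $A$ does not cross $B$. Cancelling these factors gives (2).
\end{proof}

\section{Rigidity of local exchange relations}\label{sec.rigid}

Let $V$ be a connected complex manifold, with a holomorphic map $x_C\colon V\to\CC^k$ for each simplex $C$. We call a point of $V$ \emph{general} if the differential of every subfamily of the $x_C$ attains its maximal rank there. Such points form a dense open set, and we always work in a small neighbourhood of one of them. A subfamily is \emph{independent} if it defines a submersion there.

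\begin{definition}\label{def.system}
The family $(x_C)$ is an \emph{exchange system} if
\begin{enumerate}
\item for every triangulation $T$, the $x_C$ with $C\in T$ are independent, and
\item for every crossing pair $A,B$, the map $x_B$ is locally a function of the $x_C$ with $C\subset A\cup B$ and $C\neq B$.
\end{enumerate}
\end{definition}

Elements $x_C$ of a field extension of $\CC$ which satisfy the algebraic versions of (1) and (2) give an exchange system, with $V$ the smooth locus of the variety whose coordinate ring they generate.

Let $S=A\cup B$ for a crossing pair $A,B$. By Theorem~\ref{thm.recall}(2), the local image of $(x_C)_{C\subset S}$ is a submanifold $H_S$ of codimension $k$. We choose a defining equation $\Phi_S=0$ for it, with $k$ components, and call this the \emph{exchange relation} of $S$. Along $H_S$ we have $k\times k$ matrices
\[ \omega_S(C)=\partial\Phi_S/\partial x_C, \]
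which are well defined up to a common invertible factor on the left. The matrices $\omega_S(A)$ and $\omega_S(B)$ are invertible.

The \emph{word} of $(S,C)$ is obtained by reading $S$ in cyclic order, writing $1$ for an element of $C$ and $0$ for any other element. We consider words up to rotation.

\begin{definition}\label{def.symmetric}
An exchange system is \emph{symmetric} if there is a set $\W$ of words such that $\omega_S(C)$ is invertible whenever the word of $(S,C)$ is in $\W$, and is zero otherwise.
\end{definition}

For $k=1$ this says only that the cyclic order decides which variables occur in a relation. It does not require the relations for different $S$ to be given by the same formula. By Theorem~\ref{thm.laurent}, the space $E_P$ carries a symmetric exchange system whenever no Pl\"ucker coordinate of $P$ vanishes.

\begin{theorem}\label{thm.rigid}
Let $d\geq2$ and $m\geq 2d+3$, and let $(x_C)$ be a symmetric exchange system on $C(m,2d)$.
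\begin{enumerate}
\item All the matrices $\omega_S(C)$ with $C\subset S$ are invertible.
\item Near a general point there are changes of coordinates $y_C=\phi_C(x_C)$ after which every exchange relation takes the form
\[ \sum_{C\subset S}\gamma_S(C)\,y_C=0, \]
with constant invertible matrices $\gamma_S(C)$.
\item Suppose that $k=1$, and let $U$ be a set of $2d+3$ vertices. After rescaling the $y_C$, the exchange relations with $S\subset U$ are the relations \eqref{eq.grass} for a subspace $P\subset\CC^U$ with no vanishing Pl\"ucker coordinate.
\end{enumerate}
\end{theorem}

The tropical relation of \cite[Theorem 7.1]{OT} involves those $C\subset S$ which contain one element from each pair in one of the two partitions of $S$ into cyclically adjacent pairs. No such $C$ contains three consecutive elements of $S$. So (1) already shows that, for $d\geq2$, no formula in exactly these variables can be consistent.

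\begin{corollary}\label{cor.monomial}
In the setting of Theorem~\ref{thm.rigid}, let $k=1$. Suppose that each exchange relation has the form $x_B=x_A^{\pm1}Q_S$, where $Q_S$ is a function of the other variables. Then, locally, $Q_S$ is a product of powers of internal variables and of functions of single frozen variables.
\end{corollary}

\begin{corollary}\label{cor.formula}
Let $d\geq2$ and $m\geq2d+3$. Let $\Phi$ be an irreducible complex polynomial in variables indexed by the $r$-subsets of $[2r]$, such that the set of variables occurring in $\Phi$ is stable under rotation of $[2r]$. Then there is no exchange system with $k=1$ in which every exchange relation is $\Phi=0$, where each $S$ is identified with $[2r]$ in an order-preserving way.
\end{corollary}

\begin{remark}
One might prefer to omit the frozen variables, or to specialize them to constants. All simplices on the vertices $2,4,6,\dots$ are internal in $C(m,2d)$. Restricting to these vertices therefore gives an exchange system in our sense, to which the results above apply once $m\geq 4d+6$.
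\end{remark}

\begin{remark}
Symmetry is needed in Theorem~\ref{thm.rigid}(1) and Corollary~\ref{cor.formula}. For $S=\{a_1<b_1<\dots<a_r<b_r\}$, require the alternating sum of the $x_C$ over all $C\in\prod_i\{a_i,b_i\}$ to vanish. Each such relation is a sum of some of the $\binom{m-r}{r}$ relations in which $b_i=a_i+1$ for all $i$. So the solution space has dimension at least $|T|$. Since the variables of $T$ determine a solution, they are coordinates on it, and we have an exchange system. For even $d$, its multiplicative form lifts the tropical relation of \cite{OT}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm.rigid}(1)}
Fix a set $U$ of $2r+1$ vertices, and let $V_U$ be the local image of $(x_C)_{C\subset U}$. For $j\in U$ we abbreviate $\Phi_{U\setminus j}$, $H_{U\setminus j}$ and $\omega_{U\setminus j}$ to $\Phi_j$, $H_j$ and $\omega_j$. We set $\omega_j(C)=0$ if $j\in C$, and view $\omega_j$ as a matrix with $k$ rows and with block columns indexed by the $r$-subsets of $U$. Its rows annihilate the tangent space of $V_U$.

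Some triangulation contains all but $r+1$ of the $r$-subsets of $U$. Therefore:
\begin{equation}\label{eq.bound}
\text{the annihilator of the tangent space of $V_U$ has dimension at most $(r+1)k$.}
\end{equation}
It follows that the space $P$ of linear dependencies among the $(2r+1)k$ rows of the $\omega_j$ has dimension $n\geq rk$. Write a basis of $P$ as the rows of a block matrix $(v_j)_{j\in U}$. Each $v_j$ is an $n\times k$ matrix, their columns together span $\CC^n$, and $\sum_jv_j\omega_j=0$. We call $Y\subset U$ a \emph{basis} if the columns of the $v_j$ with $j\in Y$ form a basis of $\CC^n$.

For an $(r+1)$-subset $Z\subset U$, let $X(Z)$ be the set of $j\in Z$ with $\omega_j(U\setminus Z)\neq0$. Then
\begin{equation}\label{eq.dep}
\sum_{j\in X(Z)}v_j\,\omega_j(U\setminus Z)=0,
\end{equation}
and all coefficients in this sum are invertible. Mark the elements of $Z$ by $0$ and the other elements of $U$ by $1$. Then $j\in X(Z)$ if and only if deleting the letter at $j$ leaves a word in $\W$. In particular, a cyclic interval of $U$ which is contained in $Z$ is either contained in $X(Z)$ or disjoint from it.

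We prove the following statement for $t=r,r-1,\dots,1$. The case $t=1$ is Theorem~\ref{thm.rigid}(1).
\begin{itemize}
\item[$(*_t)$] Every word with $t$ consecutive zeros is in $\W$, and every $r$-subset of $U$ which contains an interval of length $t$ is a basis.
\end{itemize}

\begin{lemma}
The statement $(*_r)$ holds, and $n=rk$.
\end{lemma}

\begin{proof}
The set $\W$ contains the alternating word, so it is not empty. Let $s\leq r$ be the greatest length of a run of zeros in a word of $\W$. Insert a further zero into such a run, and place the result on $U$ so that the enlarged run is any given interval $I$ of length $s+1$. Let $Z$ be the set of zeros. Deleting a zero in $I$ returns the original word, while deleting any other zero leaves a run which is too long. So $X(Z)=I$.

By \eqref{eq.dep}, the columns of each $v_j$ lie in the span of the columns of the $s$ preceding ones. Hence any $s$ consecutive $v_j$ span $\CC^n$, and $rk\geq sk\geq n\geq rk$. Thus $s=r$, we have $n=rk$, and intervals of length $r$ are bases. There is only one word with $r$ consecutive zeros.
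\end{proof}

\begin{lemma}
For $1\leq t<r$, the statement $(*_{t+1})$ implies $(*_t)$.
\end{lemma}

\begin{proof}
Let $Z$ be an $(r+1)$-subset containing an interval $I$ of length $t+1$. For each $j$ in the non-empty set $Z\setminus I$, the hypothesis shows that $Z\setminus j$ is a basis and that $j\in X(Z)$.

Suppose that $X(Z)\neq Z$. Then $X(Z)=Z\setminus I$, a set of $r-t$ elements whose columns are linearly dependent. Add to it the $t$ vertices which follow one of its elements. The result has at most $r$ elements and contains an interval of length $t+1$. So it lies in a basis, which is a contradiction.

Hence $X(Z)=Z$. Since $Z$ spans, \eqref{eq.dep} now shows that every $r$-subset of $Z$ is a basis. Every word with $t$ consecutive zeros arises from such a $Z$ by deleting a zero, and every $r$-subset containing an interval of length $t$ lies in such a $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.rigid}(2) and (3)}
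We keep the notation above. We now know that $\omega_j(C)$ is invertible for all $j\notin C$. Hence any proper subfamily of $(x_C)_{C\subset U\setminus j}$ is independent.

\begin{lemma}\label{lem.basis}
For any $(r+1)$-subset $J\subset U$, the rows of the $\omega_j$ with $j\in J$ form a basis of the annihilator of the tangent space of $V_U$.
\end{lemma}

\begin{proof}
The matrix $(\omega_j(J\setminus i))_{j,i\in J}$ is block diagonal, with invertible diagonal blocks. So these rows are linearly independent, and they span by \eqref{eq.bound}.
\end{proof}

Fix $o\in U$, and put $S=U\setminus o$. Two $r$-subsets $C,C'$ of $S$ are \emph{adjacent} if they have $r-1$ elements in common. Consider the matrix-valued function
\[ R_{CC'}=\omega_o(C)^{-1}\omega_o(C') \]
on $H_o$. It does not depend on the choice of $\Phi_o$, and $R_{CC'}=R_{CC''}R_{C''C'}$. The next lemma is the heart of the proof.

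\begin{lemma}\label{lem.star}
If $C$ and $C'$ are adjacent, then $R_{CC'}$ depends only on the $x_D$ with $D\supset C\cap C'$.
\end{lemma}

\begin{proof}
For an $(r-1)$-subset $E\subset S$, say that a vector $\xi=(\xi_D)$ is \emph{concentrated on $E$} if $\xi_D=0$ unless $D\supset E$.

A tangent vector $\xi$ of $H_o$ which is concentrated on $E$ lifts to a tangent vector of $V_U$ which is concentrated on $E$. Indeed, choose $b\in S\setminus E$, and choose the single new component $\xi_{E\cup o}$ so that $\omega_b\xi=0$. Then $\xi$ is annihilated by $\omega_j$ for all $j\in E\cup\{o,b\}$, and Lemma~\ref{lem.basis} applies.

Let $F=C\cap C'$ and $u\in\CC^k$. Let $\eta$ be the tangent vector of $H_o$ with $\eta_{C'}=u$, $\eta_C=-R_{CC'}u$, and all other components zero. It is concentrated on $F$. Let $\xi$ be a tangent vector of $H_o$ concentrated on some $E$ with $|E\setminus F|\geq2$. Lift both vectors as above. Extend $\eta$ to a vector field tangent to $V_U$, and let $\zeta$ be its derivative along $\xi$. Differentiating $\omega_j\eta=0$ gives
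\[ \Hess\Phi_j(\xi,\eta)+\omega_j\zeta=0\qquad\text{for all }j\in U. \]
If $j\in E$, then $\xi$ has no non-zero component among the arguments of $\Phi_j$. If $j\in F$, the same is true of $\eta$. Hence $\omega_j\zeta=0$ for all $j\in E\cup F$. This set has at least $r+1$ elements, so $\omega_o\zeta=0$ by Lemma~\ref{lem.basis}. Therefore
\[ 0=\Hess\Phi_o(\xi,\eta)=\big(\partial_\xi\omega_o(C')-\partial_\xi\omega_o(C)\,R_{CC'}\big)u=\omega_o(C)\,(\partial_\xi R_{CC'})\,u. \]
As $u$ is arbitrary, $\partial_\xi R_{CC'}=0$.

It remains to show that such vectors $\xi$ span the tangent vectors of $H_o$ whose components vanish at all $D\supset F$. The other $r$-subsets $D\subset S$ are those with $|D\setminus F|\geq2$. Form a graph on them, joining $D$ to $D'$ if they are adjacent and $|(D\cap D')\setminus F|\geq2$. For each pair of elements of $S\setminus F$, the sets containing that pair form a connected subgraph. Since $r\geq3$, two pairs with a common element lie in a common $D$. So the graph is connected.

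In the coordinates $\omega_o(D)\xi_D$, the tangent vectors in question are the tuples with sum zero. By connectivity, they are spanned by those supported on the two ends $D,D'$ of an edge. Such a vector is concentrated on $E=D\cap D'$, as required.
\end{proof}

\begin{lemma}\label{lem.additive}
Locally, $H_o$ is defined by an equation $\sum_{C\subset S}\phi_{o,C}(x_C)=0$, where each $\phi_{o,C}$ is a local biholomorphism of $\CC^k$ vanishing at the base point.
\end{lemma}

\begin{proof}
Let $C,C'$ be adjacent, and let $C''$ be a third $r$-subset of $C\cup C'$. By Lemma~\ref{lem.star}, $R_{CC'}$ is a function of the $x_D$ with $D\supset C\cap C'$. Being equal to $R_{CC''}R_{C''C'}$, it is also a function of the $x_D$ with $D\supset C\cap C''$ or $D\supset C'\cap C''$. All of these $D$ contain $C\cap C'\cap C''$, which is non-empty since $r\geq3$. So they form a proper subfamily, and the variables are independent. The two lists have only $C$ and $C'$ in common. Hence $R_{CC'}$ is a function of $(x_C,x_{C'})$ alone.

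After an affine change of each $x_C$, we may assume that the base point is the origin and that every $\omega_o(C)$ is the identity there. For pairwise adjacent $C,C',C''$ we have
\[ R_{CC'}(a,b)=R_{CC''}(a,c)\,R_{C''C'}(c,b) \]
for all small $a,b,c$. It follows that $\alpha_C(a):=R_{C'C}(0,a)$ is unchanged when $C'$ is replaced by $C''$. The sets adjacent to $C$ are connected under adjacency, so $\alpha_C$ does not depend on $C'$. Taking $c=0$ gives $R_{CC'}(a,b)=\alpha_C(a)^{-1}\alpha_{C'}(b)$. Thus $\omega_o(C)\alpha_C(x_C)^{-1}$ is the same for all $C$, and the vector-valued forms $\theta_C=\alpha_C(x_C)\,dx_C$ satisfy $\sum_C\theta_C=0$ on $H_o$.

Consequently $\sum_Cd\theta_C=0$ on $H_o$. For distinct $C,C',C''$, evaluate this on two tangent vectors supported on $\{C,C'\}$ and $\{C,C''\}$ respectively. Only $d\theta_C$ contributes, and the $C$-components of the two vectors are arbitrary. So $d\theta_C=0$. Let $\phi_{o,C}$ be the primitive of $\theta_C$ which vanishes at the base point.
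\end{proof}

From now on we take $\Phi_j=\sum_C\phi_{j,C}(x_C)$ for each $j\in U$. Then $\omega_j(C)$ is the derivative of $\phi_{j,C}$, and depends only on $x_C$.

\begin{lemma}\label{lem.constant}
If $o,j\notin C$, then $\phi_{o,C}=\mu\,\phi_{j,C}$ for a constant invertible matrix $\mu$.
\end{lemma}

\begin{proof}
We may assume that $o\neq j$. Put $J=C\cup j$. By Lemma~\ref{lem.basis}, we can write $\omega_o=\sum_{i\in J}\mu_i\omega_i$ on $V_U$. Taking the block at $J\setminus i$ gives
\[ \mu_i=\omega_o(J\setminus i)\,\omega_i(J\setminus i)^{-1}, \]
which is a function of $x_{J\setminus i}$ alone. Now choose $i\in C$ and $e\in U\setminus(J\cup o)$, and let $D=(J\setminus\{i,j\})\cup e$. The block at $D$ gives
\[ \omega_o(D)=\mu_j\,\omega_j(D)+\mu_i\,\omega_i(D). \]
The variables $x_C$, $x_{J\setminus i}$ and $x_D$ are independent, and only $\mu_j$ depends on $x_C$. Since $\omega_j(D)$ is invertible, $\mu_j$ is constant. Integrating $\omega_o(C)=\mu_j\omega_j(C)$ gives the claim.
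\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rigid}(2)]
Every $2r$-subset $S$ lies in some $U$, so Lemma~\ref{lem.additive} gives an equation $\sum_C\phi_{S,C}(x_C)=0$ for $H_S$. Any two $2r$-subsets containing $C$ are connected by replacing one vertex outside $C$ at a time. By Lemma~\ref{lem.constant}, the maps $\phi_{S,C}$ for a fixed $C$ therefore differ by constant invertible matrices. Let $\phi_C$ be any one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rigid}(3)]
In the coordinates $y_C$ the rows $\omega_j$ are constant. The space $P\subset\CC^U$ of dependencies among them has dimension $r$. By $(*_1)$, every $r$-subset is a basis, so no Pl\"ucker coordinate of $P$ vanishes.

Identify $\bigwedge^{2r+1}\CC^U$ with $\CC$, and let $\omega'_j$ be the linear form $y\mapsto e_j\wedge p\wedge y$. Up to sign, this is the relation \eqref{eq.grass} for $S=U\setminus j$. Since $\alpha\wedge p=0$ for all $\alpha\in P$, we have $\sum_jv_j\omega_j'=0$. Thus, for each $C$, both $(\omega_j(C))_j$ and $(\omega'_j(C))_j$ are non-zero linear dependencies among the $r+1$ vectors $v_j$ with $j\notin C$. These vectors span $\CC^r$, so the two dependencies are proportional. Rescaling $y_C$ makes them equal.
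\end{proof}

\subsection{Proofs of Corollaries~\ref{cor.monomial} and~\ref{cor.formula}}

\begin{proof}[Proof of Corollary~\ref{cor.monomial}]
We compute $\omega_S(A)/\omega_S(B)$ from the given relation and from the linear one. This gives
\[ \mp\frac{x_B}{x_A}=\frac{\gamma_S(A)\,\phi_A'(x_A)}{\gamma_S(B)\,\phi_B'(x_B)}. \]
Since $x_A$ and $x_B$ are independent, $x_A\phi_A'(x_A)$ and $x_B\phi_B'(x_B)$ are constant. Every internal simplex belongs to a crossing pair, so $\phi_C$ is an affine function of $\log x_C$ for all internal $C$. Now solve the linear relation for $\log x_B$ and exponentiate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.formula}]
Suppose that there is such a system. It is symmetric, so Theorem~\ref{thm.rigid} applies. Take $U=[2r+1]$, and write $\gamma_j$ for $\gamma_{U\setminus j}$, with $\gamma_j(C)=0$ if $j\in C$.

Let $C\neq C'$ be $r$-subsets of $U$ avoiding both $j$ and $j+1$. They occupy the same positions in $U\setminus j$ as in $U\setminus(j+1)$. So the functions $R_j=\omega_j(C')/\omega_j(C)$ and $R_{j+1}=\omega_{j+1}(C')/\omega_{j+1}(C)$ are pulled back from the same non-zero rational function on the irreducible hypersurface $\Phi=0$. Locally that function depends only on the two coordinates in these positions, so it is algebraic over the field which they generate. Hence $R_j$ and $R_{j+1}$ have the same minimal polynomial over $\CC(x_C,x_{C'})$. Their ratio is the constant
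\[ \lambda=\frac{\gamma_{j+1}(C')\,\gamma_j(C)}{\gamma_{j+1}(C)\,\gamma_j(C')}. \]
Comparing the constant terms of the minimal polynomials of $R_j$ and $\lambda R_j$ shows that $\lambda$ is a root of unity.

Let $E=\{r+3,\dots,2r+1\}$, which is disjoint from $\{1,\dots,5\}$. Restrict the rows $\gamma_j$ to the columns indexed by sets containing $E$. Those with $j\in E$ become zero, so by Lemma~\ref{lem.basis} the others span a two-dimensional space. The entry of $\gamma_j$ at $E\cup a$ vanishes exactly when $j=a$. Hence $\gamma_1,\dots,\gamma_5$ define distinct points $z_1,\dots,z_5$ of a projective line. For $C=E\cup a$ and $C'=E\cup b$, the constant $\lambda$ is their cross-ratio
\[ \frac{(z_b-z_{j+1})(z_a-z_j)}{(z_a-z_{j+1})(z_b-z_j)}, \]
which therefore has absolute value $1$.

Normalize $z_1=0$, $z_2=\infty$ and $z_3=1$. The case $j=1$ gives $|z_4|=|z_5|=1$, and the case $j=2$ gives $|z_4-1|=|z_5-1|=1$. So $\{z_4,z_5\}=\{e^{\pi i/3},e^{-\pi i/3}\}$. But then the cross-ratio for $j=3$, $a=1$, $b=5$ has absolute value $\sqrt3$.
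\end{proof}

\section{Non-local exchange relations}\label{sec.nonlocal}

In this section an exchange relation may involve any variables of the cluster. In the first theorem, frozen variables and other coefficients are absorbed into the ground field $K$, which is arbitrary.

\begin{theorem}\label{thm.polynomial}
Let $d\geq2$ and $m\geq2d+3$. There is no family of elements $x_A$ of a field extension of $K$, indexed by the internal simplices, such that
\begin{enumerate}
\item for every triangulation $T$, the $x_A$ with $A\in T^\circ$ are algebraically independent over $K$, and
\item whenever a flip of $T$ replaces $A$ by $B$, we have $x_Ax_B\in K[x_C\mid C\in T^\circ\setminus\{A\}]$.
\end{enumerate}
\end{theorem}

The tropical relation of \cite{OT} has alternating signs, which suggests allowing negative exponents. Our second theorem shows that the Laurent phenomenon then fails.

Recall from \cite[Section 7]{OT} that a \emph{lamination} $L$ is a finite set of pairwise non-crossing increasing $r$-tuples from $\mathbb R\setminus[m]$. The tropical cluster variable $I_C$ is the function which sends $L$ to the number of its members crossing $C$. For a non-zero Laurent polynomial $f=\sum_\alpha c_\alpha x^\alpha$, we put $f^\trop(u)=\max\{\langle\alpha,u\rangle\mid c_\alpha\neq0\}$.

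\begin{theorem}\label{thm.nolift}
Let $d\geq3$ be odd, let $m\geq2d+3$, and let $T$ be the fan. There is an internal simplex $B$ for which no Laurent polynomial $f$ in the variables $(x_C)_{C\in T}$ satisfies
\[ f^\trop\big((I_C(L))_{C\in T}\big)=I_B(L)\qquad\text{for all laminations }L. \]
\end{theorem}

In particular, no cluster character with values in Laurent polynomials can have the functions $I_B$ as its tropicalization. For $d=1$, the cluster variables of type $A$ do have this property.

\subsection{Proof of Theorem~\ref{thm.polynomial}}
Suppose that there is such a family. Take $2r+1$ vertices, extend the cycle of triangulations from \eqref{eq.cycle} to $C(m,2d)$, and adjoin to $K$ the variables common to all of them. We obtain non-zero elements $x_i=x_{A_i}$, periodic modulo $2r+1$, such that $x_1,\dots,x_r$ are algebraically independent and
\[ x_ix_{i+r}\in K[x_{i+1},\dots,x_{i+r-1}]. \]

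Let $\nu$ be the valuation on $K(x_1,\dots,x_r)$ which sends a polynomial to its lexicographically least exponent vector, and put $g_i=\nu(x_i)\in\ZZ^r$. If $g_i,\dots,g_{i+r-1}$ are linearly independent, then distinct monomials in $x_{i+1},\dots,x_{i+r-1}$ have distinct valuations. So
\begin{equation}\label{eq.g}
g_i+g_{i+r}=\sum_{t=1}^{r-1}c_{i,t}\,g_{i+t}\qquad\text{with all }c_{i,t}\geq0,
\end{equation}
and $g_{i+1},\dots,g_{i+r}$ are again linearly independent. By induction this holds for all $i$.

Let $\lambda$ be the linear form with $\lambda(g_1)=\dots=\lambda(g_{r-1})=0$ and $\lambda(g_r)=1$, and write $\lambda_i=\lambda(g_i)$. By \eqref{eq.g} we have $\lambda_0=-1$. Applying \eqref{eq.g} successively for $i=1,\dots,r-1$, and then successively for $i=-1,\dots,1-r$, we find
\[ \lambda_{r+s}\geq c_{s,\,r-s}\geq0\qquad\text{and}\qquad\lambda_{-s}\leq-c_{-s,\,s}\leq0\qquad(1\leq s\leq r-1). \]
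By periodicity $\lambda_{r+s}=\lambda_{-(r+1-s)}$. Hence $c_{s,r-s}=0$ and $c_{-s,s}=0$ for $2\leq s\leq r-1$.

The same argument applies after any shift of the indices. So $c_{i,t}=0$ for all $i$ whenever $1\leq t\leq r-2$ or $2\leq t\leq r-1$. Since $r\geq3$, this covers every $t$. Thus $g_{i+r}=-g_i$, and $g_i=g_{i+2r}=g_{i-1}$. This contradicts linear independence. \qed

\subsection{Proof of Theorem~\ref{thm.nolift}}
Here $r$ is even and $r\geq 4$. We extend $I_D$ linearly to formal sums of tuples. For an internal simplex $C=(c_1<\dots<c_r)$, set
\[ \square_C=\sum_{\epsilon\in\{\pm1\}^r}\epsilon_1\cdots\epsilon_r\,[C+\tfrac12\epsilon]. \]

\begin{lemma}\label{lem.box}
For every simplex $D$, the value $I_D(\square_C)$ is $2$ if $D=C$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Write $D=(d_1<\dots<d_r)$, with $d_0=-\infty$ and $d_{r+1}=\infty$. A tuple $\ell$ crosses $D$ if either $d_i<\ell_i<d_{i+1}$ for all $i$, or $d_{i-1}<\ell_i<d_i$ for all $i$. The tuples of the first kind contribute
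\[ \prod_{i=1}^r(\delta_{c_i,d_i}-\delta_{c_i,d_{i+1}})=\delta_{C,D}, \]
as one sees by starting from the factor $i=r$. In the same way, those of the second kind contribute $(-1)^r\delta_{C,D}$.
\end{proof}

Let $U=[2r+1]$, and let $A_i$ be as in \eqref{eq.cycle}. For $0\leq s\leq r$ we have
\[ A_s=\{2,4,\dots,2s,\;2s+3,2s+5,\dots,2r+1\}. \]
This simplex is internal and avoids the vertex $1$, so it is not in $T$. Write
\[ \square_{A_0}-\square_{A_2}+\square_{A_4}=L^+-L^-, \]
where $L^+$ and $L^-$ have non-negative coefficients and disjoint supports.

\begin{lemma}
$L^-$ is a lamination.
\end{lemma}

\begin{proof}
A tuple which occurs in two of $\square_{A_0}$, $\square_{A_2}$, $\square_{A_4}$ has the same sign in both, since the vectors $\epsilon$ differ in an even number of places. A tuple which occurs in $\square_{A_0}$ and $\square_{A_4}$ also occurs in $\square_{A_2}$. So all coefficients of $L^-$ are $0$ or $1$.

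Each tuple involved has the form $D+\frac12$, where $D$ is an $r$-subset of $U$ and $\frac12$ is added to every entry. Two of them cross exactly when the sets $D$ do, so we need only consider the terms in which $D$ is one of the $A_i$. In $\square_{A_0}$, the set $D$ is obtained from $A_0$ by lowering some entries by one. It is internal in $U$ exactly when the lowered entries are the first $j$, for some $j$, and then $D=A_j$. By rotation, the relevant part of $\square_{A_s}$ is $\sum_{j=0}^r(-1)^j[A_{s+j}+\frac12]$.

In our combination, $A_i+\frac12$ therefore has coefficient $(-1)^i$ for $i\in\{0,1\}\cup\{4,\dots,r\}\cup\{r+3,r+4\}$, and coefficient zero for the other $i\in\{0,\dots,2r\}$. The negative terms have indices $1$ and $r+3$, together with the odd numbers between $5$ and $r-1$. No two of these indices differ by $r$ or $r+1$, so no two of the terms cross.
\end{proof}

Let $B=A_2$, and write $u(L)=(I_C(L))_{C\in T}$. By Lemma~\ref{lem.box},
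\[ u(L^-)=\sum_{\ell\in L^+}u(\ell)\qquad\text{and}\qquad I_B(L^-)=2+\sum_{\ell\in L^+}I_B(\ell). \]
The function $f^\trop$ is subadditive, and each single tuple $\ell$ is a lamination. So a Laurent polynomial as in the theorem would give
\[ I_B(L^-)=f^\trop(u(L^-))\leq\sum_{\ell\in L^+}f^\trop(u(\ell))=\sum_{\ell\in L^+}I_B(\ell), \]
which is a contradiction. \qed

\section{A nonlinear rule on nine vertices}\label{sec.nine}

For the pentagon without frozen variables, the exchange relations are $x_ix_{i+2}=1+x_{i+1}$, and their consistency is the fact that this recurrence has period five. The corresponding polytope for $d=3$ is $C(9,6)$, whose triangulations consist of four consecutive simplices $A_i$. It too carries a subtraction-free rule.

\begin{proposition}\label{prop.nine}
Let $x_0,x_1,x_2,x_3$ be indeterminates. The sequence defined by
\[ x_ix_{i+4}=\frac{(1+x_{i+1})(1+x_{i+3})+x_{i+2}}{1+x_{i+2}} \]
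has period nine.
\end{proposition}

Setting $x_{A_i}=x_i$, we obtain variables such that each triangulation of $C(9,6)$ freely generates the same field. The rule is invariant under rotation, and it involves only faces of the flip. Its right-hand side is neither a monomial nor a polynomial. So the frozen variables cannot be omitted from Corollary~\ref{cor.monomial} when $m=2d+3$, and Theorem~\ref{thm.polynomial} does not extend to subtraction-free rational functions. We do not know whether there is a similar recurrence of order $d+1$ and period $2d+3$ for odd $d\geq5$.

\subsection{Proof of Proposition~\ref{prop.nine}}
Write $(x_0,x_1,x_2,x_3)=(a,b,c,e)$, and put
\[ u=(1+a)(1+c)+b,\qquad v=(1+b)(1+e)+c,\qquad w=1+a+b+c+e+ac+be. \]
The recurrence gives, in turn,
\begin{align*}
x_4&=\frac{v}{a(1+c)}, & 1+x_4&=\frac{w}{a(1+c)},\\
x_5&=\frac{w+ae}{ab(1+e)}, & 1+x_5&=\frac{(1+a)\,v}{ab(1+e)},
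\end{align*}
and then $x_6=uv/(bcw)$. Reversing $(a,b,c,e)$ interchanges $u$ and $v$ and fixes $w$, so it fixes $x_6$. The recurrence is invariant under reversal of the indices, so the same substitution turns $x_6$ into $x_{-3}$. Hence $x_6=x_{-3}$. Any four consecutive terms freely generate the field, so $x_{i+9}=x_i$ for all $i$. \qed

\begin{thebibliography}{GKK}

\bibitem[ABS]{ABS} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, \emph{Classification of integrable discrete equations of octahedron type}, Int. Math. Res. Not. (2012), 1822--1889.

\bibitem[DRS]{DRS} J.~A. De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem[DK]{DK} A.~Dimakis and I.~G. Korepanov, \emph{Grassmannian-parameterized solutions to direct-sum polygon and simplex equations}, arXiv:2009.02352.

\bibitem[EH]{EH} B.~Eckmann and P.~J. Hilton, \emph{Group-like structures in general categories I}, Math. Ann. \textbf{145} (1962), 227--255.

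\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[GKK]{GKK} J.~Goodrick, B.~Kim and A.~Kolesnikov, \emph{Type-amalgamation properties and polygroupoids in stable theories}, J. Math. Log. \textbf{15} (2015).

\bibitem[J]{J} P.~J{\o}rgensen, \emph{Tropical friezes and the index in higher homological algebra}, arXiv:1806.02108.

\bibitem[K]{K} G.~Kalai, \emph{Hyperconnectivity of graphs}, Graphs Combin. \textbf{1} (1985), 65--79.

\bibitem[OT]{OT} S.~Oppermann and H.~Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. \textbf{14} (2012), 1679--1737. Statement numbers refer to arXiv:1001.5437.

\bibitem[OT2]{OT2} S.~Oppermann and H.~Thomas, \emph{Tropical coefficient dynamics for higher-dimensional cluster categories}, arXiv:2304.13762.

\bibitem[R]{R} J.~Rambau, \emph{Triangulations of cyclic polytopes and higher Bruhat orders}, Mathematika \textbf{44} (1997), 162--194.

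\bibitem[W]{W} N.~J. Williams, \emph{Quiver combinatorics for higher-dimensional triangulations}, arXiv:2112.09189.

\end{thebibliography}

\end{document}
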